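# Dispersive estimates for $(-\Delta)^m+V$ with scaling-critical potentials, without Wiener's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erdoğan, Goldberg and Green proved $L^1\to L^\infty$ estimates for $(-\Delta)^m+V$ in dimensions $2m<n<4m$, with $V$ in a scaling-critical Kato class, using an operator-valued Wiener theorem. We give an elementary proof. Their main theorem follows from a pointwise resolvent bound and two integrations by parts. A rearranged Born series then gives their whole family of smoothing estimates, including the endpoint, in a stronger pointwise form.

## 1. Introduction

Let $m,n$ be positive integers with $2m<n<4m$. Put
$$d=n-2m,\qquad \gamma=2m-\tfrac{n+1}2,\qquad \langle x\rangle=1+|x|.$$
Then $1\le d<n/2$, $\ 0\le\gamma\le m-1$ and $d+\gamma=(n-1)/2$. Let $\mathcal K$ be the closure of the bounded compactly supported functions on $\mathbb R^n$ in the norm
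$$\|V\|_{\mathcal K}=\sup_y\int\frac{|V(x)|}{|x-y|^{d}}\,dx .$$
This class contains the closure of $C_c$. All potentials are real. We write $H_0=(-\Delta)^m$, and $H=H_0+V$ for the form sum.

**Hypothesis (S).** $V\in\mathcal K$, and $H$ has no eigenvalue in $[0,\infty)$ and no resonance at zero.

A zero resonance is a distributional solution $u\notin L^2$ of $Hu=0$ with $\langle x\rangle^{-s}u\in L^2$ for $s>2m-n/2$. We only need to exclude those with $|u|\lesssim\langle x\rangle^{-d}$, which satisfy this for every such $s$.

**Theorem A.** *Under* (S), $\ \|e^{-itH}P_{ac}(H)\|_{L^1\to L^\infty}\lesssim|t|^{-n/2m}$.

**Theorem B.** *Assume* (S) *and let $0<\beta\le n/2$. The kernel of $|H|^{\beta-n/2m}e^{-itH}P_{ac}(H)$ is bounded by*
$$C|t|^{-\beta}\big(1+|t|^{-1/2m}|x-y|\big)^{-\kappa},\qquad \kappa=\min\Big\{\frac{m(n-2\beta)}{2m-1},\ 2m\beta\Big\}\ge0 .$$
*In particular, its $L^1\to L^\infty$ norm is $O(|t|^{-\beta})$.*

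For $\beta\ne n/2m$ the operator is unbounded on $L^2$ and is understood as the limit of its spectral truncations (see the end of §3).

### Previous results

For $(m,n)=(1,3)$, Theorem A was proved by Rodnianski and Schlag [RS] for small potentials. Beceanu and Goldberg [BG] proved it for large potentials without eigenvalues or resonances in $[0,\infty)$, using an operator-valued Wiener theorem.

For $m\ge2$, Theorem A and the $L^1\to L^\infty$ part of Theorem B are Theorems 1.1 and 1.2 of Erdoğan, Goldberg and Green [EGG]. Theirs is the only proof I know for this class of potentials.

Cheng, Huang, Huang and Zheng [CHHZ] proved the pointwise bound for $\beta=n/2m$ when $n$ is odd and $|V|\lesssim\langle x\rangle^{-\delta}$ with $\delta>n+4$. They also treat zero resonances, which we do not.

### What is new

The proof in [EGG] uses:

- the Wiener theorem on a scale of Kato spaces;
- two extensions of the resolvent to negative frequencies, and Fourier transforms of its derivatives;
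- Goldberg's theorem [G] on the Helmholtz equation;
- separate arguments for odd $n$, even $n$, $n=4m-1$ and $n=4m-2$.

We need none of these. Sections 2 and 3 show that the resolvent kernel of $H$ is $O(|x-y|^{-d})$. The key observation is that, for $m\ge2$, two derivatives of this kernel can then be estimated in absolute value. Two suffice because $n/2m<2$. **The proof of the main theorem of [EGG] is complete at the end of §4.**

Section 5 does not use §4. It proves Theorem B for all $m\ge1$, which includes Theorem A for $m=1$. To my knowledge, the spatial decay in Theorem B for $m\ge2$ is new for scaling-critical potentials. For $\beta=n/2m$ it is the free rate $\kappa=n(m-1)/(2m-1)$.

### Credit and tools

The partial fraction formula in Lemma 1 is standard [FSWY]. Inequality (1) is a form of the classical "3G" inequality. Both it and the derivative formula (10) also appear in [EGG]. Step 2 of Proposition 5 is a version of Agmon's argument [A]; for $L^1$ data in $\mathbb R^3$, compare [GS]. For $m=1$, the pointwise resolvent bound appears in [BG2].

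The estimate of a Born term in §5 follows [RS]. The summation of these terms borrows the counting idea in Newman's proof [N] of the scalar Wiener lemma.

We use only textbook results: Bessel function expansions, basic spectral theory, the Fredholm alternative and van der Corput's lemma.

## 2. Kernels and the free resolvent

For kernels defined for $x\neq y$, write
$$[P]_a=\sup_{x\ne y}|x-y|^a|P(x,y)|,\qquad (PVQ)(x,y)=\int P(x,w)V(w)Q(w,y)\,dw .$$
With $c_0=2^{d+1}$ and $0\le a\le d$, we have
$$[PVQ]_a,\ [QVP]_a\le c_0\|V\|_{\mathcal K}[P]_d[Q]_a, \tag{1}$$
$$[PVQ]_0\le\|V\|_{\mathcal K}[P]_{d/2}[Q]_{d/2}. \tag{2}$$
For (1), put $r_1=|x-w|$ and $r_2=|w-y|$. Since $|x-y|\le2\max(r_1,r_2)$, we have $|x-y|^ar_1^{-d}r_2^{-a}\le2^d(r_1^{-d}+r_2^{-d})$. Inequality (2) is Cauchy–Schwarz.

Since $2d<n$, every ball $B$ satisfies
$$\big\||x-\cdot|^{-d}\big\|_{L^2(B)}\le C_B\langle x\rangle^{-d}. \tag{3}$$
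So the restriction of $P$ to $B\times B$ defines a Hilbert–Schmidt operator $P^B$ on $L^2(B)$, of norm at most $C_B[P]_d$.

The energy $z$ ranges over the quadrant $\Omega=\{\operatorname{Re}z\ge0,\ \operatorname{Im}z\ge0\}$. We write $z=\lambda^{2m}$ with $\lambda$ in the closed sector $\Sigma=\{0\le\arg\lambda\le\pi/4m\}$, which includes $0$. The symbol $D$ denotes $\lambda\partial_\lambda$, or $s\partial_s$ for functions of $s$.

**Lemma 1.** *For $\operatorname{Im}z>0$, the kernel of $(H_0-z)^{-1}$ is*
$$R_0(z;x,y)=|x-y|^{-d}\,G(\lambda|x-y|),$$
*where $G$ is continuous on $\Sigma$ and holomorphic near $\Sigma\setminus\{0\}$, and $G(0)$ is real. With $F(s)=e^{-is}G(s)$, we have on $\Sigma$*
$$|D^kF(s)|\lesssim_k\langle s\rangle^{-\gamma}\quad(k\ge0),\qquad |D^kG(s)|\lesssim_k|s|^d\quad(k\ge1,\ |s|\le1). \tag{4}$$
*The same formula defines a fundamental solution of $H_0-z$ for every $z\in\Omega$.*

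*Proof.* For $\operatorname{Im}\zeta>0$, the operator $(-\Delta-\zeta^2)^{-1}$ is convolution with $|x|^{2-n}h(\zeta|x|)$, where $h(s)=\frac i4(s/2\pi)^\nu H^{(1)}_\nu(s)$ and $\nu=n/2-1$. For $-\pi/2\le\arg s\le\pi$, the standard expansions [DLMF, §§10.2, 10.8, 10.17] give
$$|h(s)|\lesssim|s|^{(n-3)/2}|e^{is}|\qquad(|s|\ge1),$$
$$s^2h(s)=\sum_{1\le k<n/2}c_ks^{2k}+c\,s^n\log s+O(|s|^n)\qquad(|s|\le2),$$
with $c=0$ for odd $n$. Decomposing $(|\xi|^{2m}-\lambda^{2m})^{-1}$ into partial fractions in $|\xi|^2$ gives the stated kernel, with
$$G(s)=\frac1{ms^{2m}}\sum_{j=0}^{m-1}s_j^2h(s_j),\qquad s_j=e^{i\pi j/m}s .$$

Consider $G$ on the larger sector $|\arg s|\le\pi/2m$. There $\operatorname{Im}s_j\ge\operatorname{Im}s$, so $|F(s)|\lesssim|s|^{-\gamma}$ for $|s|\ge1$.

Next, $\sum_js_j^{2k}=0$ unless $m$ divides $k$. Since $m<n/2<2m$, the $\log s$ terms cancel, as do all the powers with $k\ne m$. Hence $G(s)=c_m+O(|s|^d)$ for $|s|\le2$. Cauchy's estimates for $F$ and $G-c_m$, on discs of radius comparable to $|s|$, now give (4).

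The last assertion follows by dominated convergence. At $z=0$ it says $G(0)H_0|x|^{-d}=\delta$, so $G(0)$ is real. ∎

By (4), $G$ is bounded on $\Sigma$ and $|D^kG(s)|\lesssim|s|^{k-\gamma}$ for $|s|\ge1$. Therefore $[R_0]_d\lesssim1$, and
$$[D^kR_0]_{d-a}\lesssim|\lambda|^a\qquad\text{if }k\ge1\text{ and }\max(0,k-\gamma)\le a\le d. \tag{5}$$

**Lemma 2.** *For every ball $B$, $\ \|R_0^B(z)\|\le C_B|\lambda|^{-1}$.*

*Proof.* Let $\delta=\operatorname{diam}B$. It suffices to bound the Fourier transform of the convolution kernel truncated to $|x|\le\delta$. This transform equals
$$\int_0^\delta e^{i\lambda r}\,F(\lambda r)\Psi(r|\xi|)\,r^{2m-1}\,dr,\qquad \Psi(s)=(2\pi)^{n/2}s^{-\nu}J_\nu(s).$$
The functions $F$, $DF$ and $\Psi$ are bounded. So is $D\Psi=O(\langle s\rangle^{(3-n)/2})$. Thus the factor multiplying $e^{i\lambda r}$ is $O(r^{2m-1})$ and has derivative $O(r^{2m-2})$. Integrate by parts once. ∎

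## 3. The perturbed resolvent

Call a family of kernels $P(z)$, $z\in\Omega$, *regular* if

- $[P]:=\sup_z[P(z)]_d<\infty$,
- $P(z;x,y)$ is continuous in $z$ for each $x\ne y$, and
- $P(0)$ is real.

The family $R_0$ is regular. By (1) and dominated convergence, regularity is preserved by products $PVQ$ and by series that converge in $[\,\cdot\,]$. By (3) and dominated convergence, the operator $P^B(z)$ and the vectors $P(z;x,\cdot),\,P(z;\cdot,y)\in L^2(B)$ are norm-continuous in $z$.

A *Green function* for a potential $V_0\in\mathcal K$ is a regular family $R_{V_0}$ such that
$$R_0-R_{V_0}=R_0V_0R_{V_0}=R_{V_0}V_0R_0 . \tag{6}$$

**Lemma 3.** *Let $R_{V_0}$ be a Green function and $U\in\mathcal K$. Any regular $P$ with*
$$R_{V_0}-P=R_{V_0}UP=PUR_{V_0}$$
*is a Green function for $V_0+U$. If $c_0\|U\|_{\mathcal K}[R_{V_0}]\le\frac12$, such a $P$ exists with $[P]\le2[R_{V_0}]$.*

*Proof.* Multiply $P+R_{V_0}UP=R_{V_0}$ on the left by $I+R_0V_0$. This gives $P+R_0(V_0+U)P=R_0$. The other identity is proved in the same way. For existence, take $P=\sum_{k\ge0}(-R_{V_0}U)^kR_{V_0}$ and use (1). ∎

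We recall the definition of $H$. Schur's test with weight $|U|^{1/2}$ bounds $|U|^{1/2}H_0^{-1}|U|^{1/2}$ on $L^2$ by $C\|U\|_{\mathcal K}$. Hence
$$\int|U||u|^2\lesssim\|U\|_{\mathcal K}\|H_0^{1/2}u\|_2^2 .$$
By Rellich's theorem and approximation, every $V\in\mathcal K$ is form-compact relative to $H_0$. So $H$ is self-adjoint, its form domain is the Sobolev space $\mathcal H^m$, and its negative spectrum is discrete.

**Lemma 4.** *Suppose $u\in L^2\cap L^\infty$, $Vu\in L^1$, and $H_0u+Vu=f\in L^2$ as distributions. Then $u\in\operatorname{Dom}H$ and $Hu=f$.*

*Proof.* Let the subscript $\epsilon$ denote mollification. Then
$$\|H_0^{1/2}u_\epsilon\|_2^2=\langle(f-Vu)_\epsilon,u_\epsilon\rangle\le\|f\|_2\|u\|_2+\|Vu\|_1\|u\|_\infty .$$
So $u\in\mathcal H^m$. The equation then holds in the form sense, since test functions are dense in $\mathcal H^m$. ∎

**Proposition 5.** *Under* (S), *$V$ has a Green function $R_V$. For $\operatorname{Im}z>0$ it is the kernel of $(H-z)^{-1}$.*

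*Proof.* Write $V=U+W$, where $W$ is bounded and supported in a ball $B$, and $U$ is so small that Lemma 3 (with $V_0=0$) provides $R_U$. The operator $T(z)=WR_U^B(z)$ on $L^2(B)$ is compact and norm-continuous in $z$.

*Step 1: $\|T(z)\|\to0$ as $|z|\to\infty$.* Given $\epsilon>0$, write $U=U'+U''$, where $U'$ is bounded and supported in a ball $B'\supset B$, and $\|U''\|_{\mathcal K}<\epsilon$. From $R_U=R_0-R_0U'R_U-R_0U''R_U$ we get
$$\|R_U^B\|\le\|R_0^{B'}\|\big(1+\|U'\|_\infty\|R_U^{B'}\|\big)+C_B\epsilon .$$
The first term tends to zero by Lemma 2.

*Step 2: $I+T(z)$ is injective.* Suppose $\phi+T(z)\phi=0$, and put $u=R_U\phi$ and $g=Vu$. By (3), $|u|\lesssim\langle x\rangle^{-d}$. Hence $g\in L^1$ and $|g|\lesssim|V|$. Since $\phi=-Wu$, identity (6) gives
$$u=R_0(z)(\phi-Uu)=-R_0(z)g .$$
Thus $H_0u+Vu=zu$ as distributions.

If $z=0$, then $u\in L^2$ because there is no zero resonance.

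If $z\ne0$, put $w=z+i\epsilon$. By (5) with $(k,a)=(1,d)$, we have $[R_0(w)-R_0(z)]_0\le C_z\epsilon$. The number $\langle R_0(z)g,g\rangle=-\int V|u|^2$ is real. The kernel $\operatorname{Im}R_0(w)$ has Fourier transform $\operatorname{Im}w\,\big||\xi|^{2m}-w\big|^{-2}$, which is integrable since $n<4m$. Therefore
$$
\begin{aligned}
\epsilon\|R_0(w)g\|_2^2&\le\operatorname{Im}\langle R_0(w)g,g\rangle\\
&=\operatorname{Im}\langle(R_0(w)-R_0(z))g,g\rangle\le C_z\epsilon\|g\|_1^2 .
\end{aligned}
$$
As $\epsilon\downarrow0$, $R_0(w)g\to-u$ uniformly. Fatou's lemma gives $u\in L^2$.

In both cases, Lemma 4 shows that $u\in\operatorname{Dom}H$ and $Hu=zu$. By (S) and self-adjointness, $H$ has no eigenvalue in $\Omega$. So $u=0$, and hence $\phi=0$.

*Step 3: construction of $R_V$.* By the Fredholm alternative and Steps 1 and 2, $(I+T(z))^{-1}$ is continuous and bounded on $\Omega$. Define
$$R_V(x,y)=R_U(x,y)-\int_BR_U(x,w)\,\big((I+T)^{-1}WR_U(\cdot,y)\big)(w)\,dw .$$
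By (3), the integral is $O(\langle x\rangle^{-d}\langle y\rangle^{-d})$, hence $O(|x-y|^{-d})$. It is continuous in $z$ and real at $z=0$, so $R_V$ is regular.

Using $I-T(I+T)^{-1}=(I+T)^{-1}$, we see that $R_UWR_V$ and $R_VWR_U$ both equal $R_U(I+T)^{-1}WR_U=R_U-R_V$. By Lemma 3, $R_V$ is a Green function for $V$.

Finally, let $\operatorname{Im}z>0$, $f\in C_c$ and $u=R_Vf$. Then $|u|\lesssim\langle x\rangle^{-d}$, so $Vu\in L^1$. Also $u=R_0(z)(f-Vu)\in L^2$, because $(|\xi|^{2m}-z)^{-1}\in L^2$. Lemma 4 gives $u=(H-z)^{-1}f$. ∎

### Reduction to a scalar integral

From now on $\lambda\ge0$, and we regard kernels as functions of $\lambda$.

For real $f,g\in C_c$, the function $\langle(H-z)^{-1}f,g\rangle$ extends boundedly and continuously to $\Omega$. The associated spectral measure is real, since $H$ commutes with complex conjugation. By Stone's formula, this measure is absolutely continuous on $(0,\infty)$, with density $\pi^{-1}\langle(\operatorname{Im}R_V)f,g\rangle$. Hence $P_{ac}(H)=\mathbf 1_{(0,\infty)}(H)$.

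Fix $\varphi\in C_c^\infty(\frac12,2)$ with $\sum_\mu\varphi(\lambda/\mu)=1$ for $\lambda>0$, where $\mu$ runs over $2^{\mathbb Z}$. Define
$$I_\mu(g)=\frac{2m}\pi\int_0^\infty e^{-it\lambda^{2m}}\varphi(\lambda/\mu)\,\lambda^{2m\beta-d-1}\operatorname{Im}g(\lambda)\,d\lambda . \tag{7}$$
Then $I_\mu(R_V(x,y))$ is the kernel of $\varphi(|H|^{1/2m}/\mu)\,|H|^{\beta-n/2m}e^{-itH}P_{ac}(H)$. To prove either theorem, it suffices to establish the stated bound for
$$\sum_\mu\big|I_\mu(R_V(x,y))\big|,\qquad x\ne y. \tag{8}$$
Indeed, the partial sums of these operators applied to any $f\in L^1$ then converge pointwise and boundedly. By the spectral theorem, the limit is $|H|^{\beta-n/2m}e^{-itH}P_{ac}(H)f$ whenever $f$ also lies in the $L^2$ domain of that operator. For $\beta=n/2m$, this covers all of $L^1\cap L^2$.

## 4. Proof of Theorem A for $m\ge2$

For $m\ge2$ we have $d+\gamma=\frac{n-1}2\ge2$ and $\frac d2+\gamma=m-\frac12\ge1$. So (5) gives
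$$[DR_0]_0+[D^2R_0]_0\lesssim\lambda^d,\qquad[DR_0]_{d/2}\lesssim\lambda^{d/2}. \tag{9}$$

Put $L=I-R_VV$ and $M=I-VR_V$. By (1) and Proposition 5, the maps $P\mapsto LP$ and $P\mapsto PM$ are bounded in each norm $[\,\cdot\,]_a$, $0\le a\le d$, uniformly in $\lambda$. Since $LR_0=R_V=R_0M$,
$$R_V(\lambda')-R_V(\lambda)=L(\lambda')\big(R_0(\lambda')-R_0(\lambda)\big)M(\lambda).$$
Divide by $\lambda'-\lambda$ and use dominated convergence. For $\lambda>0$ this gives
$$DR_V=L(DR_0)M. \tag{10}$$
Hence $[DR_V]_0\lesssim\lambda^d$ and $[DR_V]_{d/2}\lesssim\lambda^{d/2}$. Differentiating once more,
$$D^2R_V=L(D^2R_0)M-(DR_V)V(DR_0)M-L(DR_0)V(DR_V).$$
By (2) and (9), each term is $O(\lambda^d)$ uniformly in $x,y$. These bounds hold with absolute values inside the integrals, which justifies the differentiation.

Since $R_V(0)$ is real, integrating the bound on $DR_V$ from $0$ gives $|\operatorname{Im}R_V|\lesssim\lambda^d$. We have proved
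$$|D^k\operatorname{Im}R_V(x,y)|\lesssim\lambda^d,\qquad k=0,1,2.$$

Take $\beta=n/2m$ in (7) and substitute $\lambda=\mu s$. Then
$$I_\mu(R_V(x,y))=\mu^n\int e^{-it\mu^{2m}s^{2m}}a(s)\,ds,$$
where $a$ is supported in $(\frac12,2)$ and $\|a\|_{C^2}\lesssim1$. Two integrations by parts bound (8) by
$$C\sum_\mu\mu^n\big(1+|t|\mu^{2m}\big)^{-2}\lesssim|t|^{-n/2m},$$
because $0<n<4m$. ∎

## 5. Proof of Theorem B

We write $R_V(x,y)$ as an absolutely convergent superposition of functions that satisfy the bounds of the free kernel. The free stationary phase estimate then applies to each of them.

Fix $q=mn+1$. Let $g$ be continuous on $[0,\infty)$ and $C^q$ on $(0,\infty)$, with $g(0)$ real. Call $g$ a *wave of length $\rho>0$ and size $b$* if
$$|D^k(e^{-i\lambda\rho}g)|\le b\langle\lambda\rho\rangle^{-\gamma}\qquad(0\le k\le q,\ \lambda>0), \tag{W1}$$
$$|D^kg|\le b(\lambda\rho)^d\qquad(1\le k\le q,\ 0<\lambda\rho\le1). \tag{W2}$$
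By Lemma 1, $|x-y|^dR_0(x,y)$ is a wave of length $|x-y|$ and size $O(1)$.

**Lemma 6.** *For $0<\beta\le n/2$, a wave of length $\rho$ and size $b$ satisfies*
$$\sum_\mu|I_\mu(g)|\lesssim b\,\rho^d\,|t|^{-\beta}\langle|t|^{-1/2m}\rho\rangle^{-\kappa}.$$

*Proof.* We may take $b=1$ and $t>0$. Put $\tau=t\mu^{2m}$, $\sigma=\mu\rho$ and $Y=t^{-1/2m}\rho$, so that $\tau=(\sigma/Y)^{2m}$. On $\frac12\le s\le2$ we can write
$$\sigma^{-d}\operatorname{Im}g(\mu s)=\langle\sigma\rangle^{-(n-1)/2}\sum_\pm e^{\pm i\sigma s}a_\pm(s),\qquad\|a_\pm\|_{C^q}\lesssim1 .$$
For $\sigma>\frac12$ this follows from (W1) and $d+\gamma=(n-1)/2$. For $\sigma\le\frac12$, the left side is itself bounded in $C^q$, by (W2) and $\operatorname{Im}g(0)=0$. Consequently
$$|I_\mu(g)|\lesssim\rho^dt^{-\beta}\cdot\tau^\beta\langle\sigma\rangle^{-(n-1)/2}\sum_\pm\Big|\int e^{i(-\tau s^{2m}\pm\sigma s)}\varphi(s)s^{2m\beta-d-1}a_\pm(s)\,ds\Big| .$$
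We sum over $\mu$, omitting the factor $\rho^dt^{-\beta}$. Fix a large constant $C_1=C_1(m)$.

Only $O(1)$ values of $\mu$ satisfy $C_1^{-1}\le\sigma/\tau\le C_1$. For these, $\sigma\approx\tau\approx Y^{2m/(2m-1)}$. The second derivative of the phase has size $\approx\tau$, so van der Corput's lemma [St, Ch. VIII, §1.2] bounds the integral by $C\langle\tau\rangle^{-1/2}$. These terms contribute at most
$$C\tau^\beta\langle\tau\rangle^{-n/2}\lesssim\langle Y\rangle^{-m(n-2\beta)/(2m-1)} .$$

For the other $\mu$, the first derivative of the phase has size $\approx\tau+\sigma$, and its higher derivatives are $O(\tau)$. Integrating by parts $q$ times bounds the integral by $C\langle\tau+\sigma\rangle^{-q}$. Since $0<2m\beta<q$, these terms contribute at most a constant times
$$\min\Big\{\sum_\mu\tau^\beta\langle\tau\rangle^{-q},\ \ Y^{-2m\beta}\sum_\mu\sigma^{2m\beta}\langle\sigma\rangle^{-q}\Big\}\lesssim\langle Y\rangle^{-2m\beta}. \qquad\blacksquare$$

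The point of the next lemma is that the power of $b$ does not depend on the number of factors.

**Lemma 7.** *Let $g_1,\dots,g_\ell$ be waves of lengths $r_1,\dots,r_\ell$ and size $b\ge1$. Suppose $\sup|g_i|\le A$, where $A\ge1$. Then $\prod g_i$ is a wave of length $\rho=\sum r_i$ and size $\ell^{q+\gamma}b^{q+1}A^\ell$.*

*Proof.* Applying $D^k$ to a product gives $\ell^k$ terms. In each term, at most $k$ factors are differentiated.

For (W1), apply this to $\prod(e^{-i\lambda r_i}g_i)$. Use (W1) for the differentiated factors and for a factor of greatest length, which satisfies $\langle\lambda r_i\rangle\ge\langle\lambda\rho\rangle/\ell$. Bound the other factors by $A$.

For (W2), each differentiated factor of $\prod g_i$ is at most $b(\lambda\rho)^d\le b$, and there is at least one such factor. Again bound the others by $A$. ∎

**Lemma 8.** *Let $W$ be bounded and supported in a ball $B$, and suppose it has a Green function $R_W$. Put $N=3q+m$ and $Z=(-R_0W)^NR_W$. Then*
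$$R_W=\sum_{j=0}^{N+1}(-R_0W)^jR_0+R_0WZWR_0 . \tag{11}$$
*For distinct $x,y\in B$, the function $|x-y|^dZ(x,y)$ is a wave of length $|x-y|$, with size independent of $x,y$.*

*Proof.* Identity (11) follows by iterating (6). The family $Z$ is regular. In the rest of this proof, constants may depend on $W$.

Let $S=R_0^BW$ and $p_x=R_0(x,\cdot)\in L^2(B)$. By (6), $(I+S)^{-1}=I-R_W^BW$, which is uniformly bounded. Also $R_W(\cdot,y)=(I+S)^{-1}p_y$ on $B$. So
$$Z(x,y)=(-1)^N\int_Bp_x\,W\,S^{N-1}(I+S)^{-1}p_y .$$

For $k\ge1$, let $\omega_k=\lambda^d$ if $\lambda\le1$, and $\omega_k=\lambda^k$ if $\lambda\ge1$. Lemma 1 gives $|D^kR_0(x,y)|\lesssim\omega_k|x-y|^{-d}$ on $B\times B$. By (3), the factors $p_x$, $p_y$ and $S$ are bounded and smooth in norm for $\lambda>0$, and $D^k$ of each is $O(\omega_k)$. The same holds for $(I+S)^{-1}$, by the formula for the derivative of an inverse and $\omega_j\omega_k\le\omega_{j+k}$.

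For $\lambda\le1$, Leibniz's rule gives $|Z|\lesssim1$ and $|D^kZ|\lesssim\lambda^d$ for $1\le k\le q$.

For $\lambda\ge1$ and $0\le k\le q$, at least $N-1-q$ factors $S$ are undifferentiated. Each is $O(\lambda^{-1})$ by Lemma 2. Hence
$$|D^kZ|\lesssim\lambda^{2q+1-N}\le\lambda^{-q-\gamma}.$$

Put $r=|x-y|\le\operatorname{diam}B$. These bounds give (W2) for $r^dZ$. They also give (W1), because $|D^je^{-i\lambda r}|\lesssim\langle\lambda\rangle^j$ and $\langle\lambda r\rangle\lesssim\langle\lambda\rangle$. ∎

**Proof of Theorem B.** Write $V=W+U$, where $W$ is bounded and compactly supported, and $\|U\|_{\mathcal K}\le\epsilon\le1$. Assume $c_0\epsilon[R_V]\le\frac14$. Lemma 3, applied to $V$ and $-U$, gives a Green function $R_W$ with $[R_W]\le2[R_V]$ and $R_V=R_W-R_WUR_V$. Iterating and using (1), we obtain
$$R_V=\sum_{k\ge1}(-R_WU)^{k-1}R_W, \tag{12}$$
with convergence in $[\,\cdot\,]$.

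Put $v=1+\|V\|_{\mathcal K}$, so that $\|W\|_{\mathcal K}\le v$. By (1), $[Z]\le2(c_0v[R_0])^N[R_V]$. So there is a constant $A\ge1$, *independent of $\epsilon$ and $W$*, with $[R_0],[Z]\le A$. Choose $\epsilon$ so small that also
$$\theta:=\epsilon\,(N+3)(Av)^{N+2}<1,$$
and then fix $W$. Let $b\ge1$ be a common size for the waves given by $R_0$ and $Z$. It does not matter how large $b$ is.

Insert (11) into (12). The $k$th term becomes a sum of $(N+3)^k$ chains
$$\mathcal C=\pm P_1V_1P_2\cdots V_{\ell-1}P_\ell,\qquad P_i\in\{R_0,Z\},\quad V_i\in\{U,W\},\quad\ell\le(N+2)k .$$
Exactly $k-1$ of the $V_i$ are factors $U$. Every $Z$ stands between two factors $W$, so it is evaluated only on $B\times B$.

Put $x_0=x$, $x_\ell=y$, $r_i=|x_i-x_{i-1}|$ and $g_i=r_i^dP_i(x_{i-1},x_i)$. Then
$$\mathcal C(x,y)=\pm\int\prod_{i=1}^\ell g_i(\lambda)\ \frac{\prod_{i=1}^{\ell-1}V_i(x_i)}{\prod_{i=1}^\ell r_i^d}\,dx_1\cdots dx_{\ell-1}.$$
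The $V_i$ are real, so $I_\mu$ passes under this integral. The total length $\rho=\sum r_i$ is at least $|x-y|$. With $\Theta=|t|^{-\beta}\langle|t|^{-1/2m}(x-y)\rangle^{-\kappa}$, Lemmas 6 and 7 give
$$\sum_\mu|I_\mu(\mathcal C(x,y))|\lesssim\Theta\,\ell^{q+\gamma}b^{q+1}A^\ell\int\rho^d\,\frac{\prod|V_i(x_i)|}{\prod r_i^d}\,dx_1\cdots dx_{\ell-1}.$$

Now use $\rho^d\le\ell^d\sum_jr_j^d$. The factor $r_j^d$ cancels one link and cuts the chain in two. Integrate outward from the cut, in the orders $x_{j-1},\dots,x_1$ and $x_j,\dots,x_{\ell-1}$. Each integration contributes at most one Kato norm. So the last integral is at most
$$\ell^{d+1}\prod_i\|V_i\|_{\mathcal K}\le\ell^{d+1}v^\ell\epsilon^{k-1}.$$

For fixed $x\ne y$, the series (12) converges uniformly in $\lambda$, so $I_\mu$ may be applied term by term. Summing over all chains, we get
$$\sum_\mu|I_\mu(R_V(x,y))|\lesssim\Theta\,\frac{b^{q+1}}\epsilon\sum_{k\ge1}k^{q+\gamma+d+1}\theta^k\lesssim\Theta .$$
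This is the required bound for (8). ∎
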